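\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}_0}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal rates for sub-geometric Markov chains]
{Optimal rates and sharp constants for sub-geometric Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov chain, drift condition, inhomogeneous, renewal sequence,
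strong aperiodicity, sub-geometric ergodicity}
\subjclass[2020]{Primary 60J05; secondary 60J22, 60K05}

\begin{document}

\begin{abstract}
We strengthen the explicit convergence bound of Andrieu, Fort and Vihola for
Markov chains with a sub-geometric drift. We identify the fastest rate that the
drift condition implies and attain it with explicit constants, also for
inhomogeneous chains. This rate can exceed the classical one of Douc, Fort,
Moulines and Soulier by an unbounded factor. For strongly aperiodic chains we
remove the assumption that the small set is large. In the homogeneous
polynomial case we determine the exact order of the best constant, jointly in
the drift, minorisation and aperiodicity constants.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Explicit bounds for geometrically ergodic Markov chains are of two kinds.
Coupling and contraction bounds require a small set which is large in relation
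to the drift \cite{douc-moulines-rosenthal,hairer-mattingly}. Renewal bounds
accept any small set, provided that the chain is strongly aperiodic
\cite{baxendale,bednorz,meyn-tweedie-computable}. Both kinds depend on the
kernel through a few constants only, so they hold uniformly over families of
kernels, as is often needed in the analysis of Monte Carlo algorithms.

This paper gives bounds of both kinds under the sub-geometric drift condition
\begin{equation}
  P_kV\le V-\phi\circ V+b\,\ind_C,\qquad k\ge1,
  \label{eq:drift}
\end{equation}
where $(P_k)_{k\ge1}$ are Markov kernels on a measurable space $\X$ and $\phi$
is concave. We write $P_{k,n}\defeq P_{k+1}\cdots P_n$, with $P_{k,k}$ the
identity, and $P^{(n)}\defeq P_{0,n}$. A signed measure
$\Delta=\Delta^+-\Delta^-$ has variation $|\Delta|\defeq\Delta^++\Delta^-$ and
norm $\|\Delta\|\defeq|\Delta|(\X)$, and $\Delta(f)$ is the integral of $f$.
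Finally,
\[
  \|f\|_W\defeq\sup_{x\in\X}\frac{|f(x)|}{W(x)}
  \qquad\text{and}\qquad
  H_\phi(v)\defeq\int_1^v\frac{\ud s}{\phi(s)}.
\]

The bounds in question have the form
\begin{equation}
  \sum_{n\ge0}r(n)\,\|P^{(n)}(x,\cdot)-P^{(n)}(x',\cdot)\|
  \le c\,\big(V(x)+V(x')\big),
  \label{eq:goal}
\end{equation}
together with their versions for unbounded test functions. The qualitative
theory is due to Tuominen and Tweedie \cite{tuominen-tweedie}, Jarner and
Roberts \cite{jarner-roberts}, and Douc, Fort, Moulines and Soulier
\cite{dfms}, who derived the rate $\phi\circ H_\phi^{-1}(n)$ from
\eqref{eq:drift}. Douc, Moulines and Soulier \cite{dms} bounded the individual
distances in \eqref{eq:goal} explicitly. Andrieu, Fort and Vihola
\cite[Theorem 3]{afv} proved \eqref{eq:goal} itself with an explicit $c$, and
allowed inhomogeneous chains. They assume that $V$ is bounded on $C$, that $C$
has a one-step minorisation, and that
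\begin{equation}
  \inf_{x\notin C}\phi\circ V(x)\ge\frac{b}{1-\epsilon_b}
  \qquad\text{for some }\epsilon_b\in(0,1).
  \label{eq:size}
\end{equation}
Their rate is $\phi\circ H_\phi^{-1}(\epsilon_bn)$, and for polynomial $\phi$
their constant grows exponentially in $b$.

Among later works, Ca\~nizo and Mischler \cite{canizo-mischler} give
constructive bounds for homogeneous chains under a multi-step local coupling
condition, again with a requirement like \eqref{eq:size}. The Wasserstein
bounds of \cite{butkovsky,durmus-fort-moulines} also have rates expressed
through $H_\phi^{-1}$. Condition \eqref{eq:size} can be avoided for
stochastically monotone chains \cite{dms} and for reversible chains with
non-negative spectrum \cite{jerison}. It is not needed for bounds on Poisson's
equation \cite{glynn-lin-liu}, but these do not control the sum of absolute
values in \eqref{eq:goal}. Mean coupling times of renewal processes are bounded
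in \cite{kartashov-golomoziy} through second moments, and in \cite{golomoziy}
through a uniform lower bound on the renewal probabilities.

We improve on \cite{afv}, and to our knowledge on the subsequent literature, in
three respects.
\begin{enumerate}[(1)]
\item \emph{The rate.} We prove \eqref{eq:goal} with $r(n)=\phi(v_{n+1})$,
where $v_0=1$ and $v_{n+1}-\phi(v_{n+1})=v_n$, and show that this is optimal
for every $\phi$. It is never smaller than $\phi\circ H_\phi^{-1}(n)$, and it
can be larger by a factor growing faster than every polynomial.
\item \emph{The hypotheses.} We weaken \eqref{eq:size} to a sharp threshold
condition. For a homogeneous chain with $P(x,\cdot)\ge\epsilon\nu$ on $C$ and
$\nu(C)\ge\eta$ we drop it altogether, without assuming reversibility or
monotonicity.
\item \emph{The constant.} In the latter setting, with
$\phi(v)=\beta v^\alpha$, the best constant has exact order
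$b^3(\epsilon^2\eta)^{-1/(1-\alpha)}$. In the setting of \cite{afv}, with
$\epsilon_b$ fixed, it has exact order $b/\epsilon+\epsilon^{-1/(1-\alpha)}$.
For strongly aperiodic inhomogeneous chains no bound polynomial in $b$ exists.
\end{enumerate}

Section \ref{sec:main} states the main result, Theorem \ref{thm:main}. Section
\ref{sec:poly} contains the upper and lower bounds for polynomial drift, and
Section \ref{sec:applications} gives two applications. Section
\ref{sec:definitions} prepares the proof of Theorem \ref{thm:main}, which
occupies Section \ref{sec:proof}. Two standard facts are recorded in Appendix
\ref{sec:standard}.

\section{Optimal rate of convergence for sub-geometric Markov chains}
\label{sec:main}

We separate the drift assumption from the assumption on the behaviour of the
chain in $C$.

\begin{condition}
\label{cond:drift}
Inequality \eqref{eq:drift} holds with a non-empty measurable set $C$, a
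constant $b<\infty$, a measurable $V:\X\to[1,\infty)$ with
$\sup_CV\le c_V<\infty$, and a concave, non-decreasing, differentiable
$\phi:[1,\infty)\to(0,\infty)$ whose derivative vanishes at infinity.
\end{condition}

Taking infima in \eqref{eq:drift} shows that $b\ge\phi(1)$. Put
\begin{equation}
  \lambda\defeq\inf_{x\notin C}\phi\circ V(x),\qquad
  F(v)\defeq\int_1^v\frac{\ud s}{\phi(s)\vee\lambda},\qquad
  \theta\defeq F\big(1+b-\phi(1)\big),
  \label{eq:theta}
\end{equation}
with $F\equiv0$ if $C=\X$. Then $F\le H_\phi$ and
$\theta\le(b-\phi(1))/\lambda$.

\begin{condition}
\label{cond:local}
One of the following holds, and $a,t\ge1$ are defined accordingly.
\begin{enumerate}
\item[(L)] \emph{Large set.} We have $\theta<1$, and there are $m\ge1$ and
$\epsilon\in(0,1]$ such that
$\|P_{k,k+m}(x,\cdot)-P_{k,k+m}(x',\cdot)\|\le2(1-\epsilon)$ for all $k\ge0$
and $x,x'\in C$. In this case
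\[
  a\defeq\frac1{1-\theta},\qquad t\defeq\frac m\epsilon.
\]
\item[(S)] \emph{Strong aperiodicity.} We have $P_k=P$ for all $k$, and there
are $\epsilon,\eta\in(0,1]$ and a probability measure $\nu$ such that
$P(x,\cdot)\ge\epsilon\nu$ for $x\in C$ and $\nu(C)\ge\eta$. In this case
\[
  a\defeq\frac{40(1+\theta)}{\epsilon\eta},\qquad
  t\defeq\frac{6(1+\theta)}{\epsilon}.
\]
\end{enumerate}
\end{condition}

\begin{definition}
\label{def:rate}
Let $v_0\defeq1$, let $v_{n+1}$ be the unique solution of
$v_{n+1}-\phi(v_{n+1})=v_n$, and set
\[
  \rho(n)\defeq\phi(v_{n+1})=v_{n+1}-v_n.
\]
Let $\M$ be the set of signed measures $\Delta$ with $\Delta(\X)=0$ and
$|\Delta|(V)<\infty$.
\end{definition}

Lemma \ref{lem:rate} shows that $\rho$ is well defined, that it increases to
$\phi(\infty)\defeq\sup\phi\in(0,\infty]$, and that $\rho(n+1)/\rho(n)\to1$.
Hence the following constants are finite:
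\begin{align*}
  A&\defeq1+(1+\theta)a,\\
  J&\defeq\min\Big\{j\ge0:\ \frac1{\rho(j)}-\frac1{\phi(\infty)}
        \le\frac1{8A(b+c_V)}\Big\},\\
  K&\defeq4A\big[t+3(J+1)\big(1+\theta+F(c_V)\big)\big],\\
  n_0&\defeq\min\{n\ge0:\ \rho(n+1)\le(1+1/K)\rho(n)\},\\
  c&\defeq2A+1+\big(2A\rho(n_0)+ab\big)\big(t+1/\phi(1)\big).
\end{align*}

\begin{theorem}
\label{thm:main}
Under Conditions \ref{cond:drift} and \ref{cond:local}, every $\Delta\in\M$
satisfies
\begin{align}
  \sum_{n\ge0}\|\Delta P^{(n)}\|&\le A\,|\Delta|(F\circ V+t),
  \label{eq:main-1}\\
  \sum_{n\ge0}|\Delta P^{(n)}|(\phi\circ V)
    &\le|\Delta|(V)+ab\,|\Delta|(F\circ V+t),
  \label{eq:main-2}\\
  \sum_{n\ge0}\rho(n)\|\Delta P^{(n)}\|
    &\le2A\,|\Delta|(V)+2A\rho(n_0)\,|\Delta|(F\circ V+t).
  \label{eq:main-3}
\end{align}
In particular, \eqref{eq:goal} holds with $r=\rho$ and the constant $c$ above.
More generally, let $\Psi_1,\Psi_2:[1,\infty)\to(0,\infty)$ satisfy
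$\Psi_1(y)\Psi_2(z)\le y+z$, and put
$W\defeq\Psi_2(\phi\circ V/\phi(1))$. Then, for all $x,x'\in\X$ and measurable
$f$ with $\|f\|_W<\infty$,
\begin{equation}
  \sum_{n\ge0}\Psi_1\Big(\frac{\rho(n)}{\phi(1)}\Big)
  |P^{(n)}f(x)-P^{(n)}f(x')|
  \le\frac{c}{\phi(1)}\big(V(x)+V(x')\big)\|f\|_W.
  \label{eq:main-young}
\end{equation}
\end{theorem}

We prove the theorem in Section \ref{sec:proof}.

\begin{remark}
\label{rem:main}
The hypotheses compare with the earlier ones as follows.
\begin{enumerate}[(i)]
\item The assumptions of \cite[Theorem 3]{afv} imply (L) with $m=1$ and
$\theta<1-\epsilon_b$. By Proposition \ref{prop:optimal} below,
\eqref{eq:main-young} therefore contains that theorem, with a different
constant.
\item \label{item:half} If $\pi$ is invariant for some $P_k$, then Lemma
\ref{lem:hitting}(ii) and Proposition \ref{prop:invariant} give
$\pi(C)\ge1/(1+\theta)$. Thus \cite{afv} needs a one-step small set of
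stationary mass above $1/2$, whatever $V$ is chosen. Case (S) has no such
restriction.
\item The threshold $\theta<1$ in (L) is sharp for every $\phi$. The chain
which alternates between $0$ and $1$, with $C=\{0\}$, $V(j)=v_j$ and
$b=v_1-1+\phi(1)$, has $\theta=(v_1-1)/\phi(v_1)=1$ and meets all the other
requirements.
\item If $\phi$ is unbounded, (L) is necessary up to the choice of $C$. Suppose
that \eqref{eq:goal} holds with $r=\rho$, uniformly in the starting time. As
the distances are non-increasing in $n$, they tend to zero uniformly on each
sublevel set of $V$. A large sublevel set can replace $C$ in \eqref{eq:drift}
and has $\theta<1$.
\end{enumerate}
\end{remark}

\begin{proposition}
\label{prop:optimal}
Let $\phi$ be as in Condition \ref{cond:drift}.
\begin{enumerate}[(i)]
\item A sequence $r\ge0$ satisfies \eqref{eq:goal}, with some finite constant,
for every chain obeying Conditions \ref{cond:drift} and \ref{cond:local} with
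this $\phi$, if and only if $\sum_{n<j}r(n)=O\big(\sum_{n<j}\rho(n)\big)$ as
$j\to\infty$.
\item For all $n\ge0$,
$\rho(n)\ge\phi\circ H_\phi^{-1}(n)\,\exp\big(\frac n2\phi'(v_{n+1})^2\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sufficiency in (i) follows from Theorem \ref{thm:main} by summation by parts,
since $\|\Delta P^{(n)}\|$ decreases to zero. For necessity, let the chain move
from $j$ to $(j-1)\vee0$ on $\{0,1,\dots\}$, and take $V(j)=v_j$, $C=\{0\}$ and
$b=\phi(1)$. Both (L) and (S) hold. For $x=j$ and $x'=0$, \eqref{eq:goal} reads
$2\sum_{n<j}r(n)\le c(v_j+1)$, and $v_j=1+\sum_{n<j}\rho(n)$.

For (ii), Lemma \ref{lem:rate}(iii) and the monotonicity of $\phi'$ give
$H_\phi(v_{n+1})-n\ge\frac n2\phi'(v_{n+1})$. The derivative of
$\log\phi\circ H_\phi^{-1}$ is $\phi'\circ H_\phi^{-1}$, which is at least
$\phi'(v_{n+1})$ on $[n,H_\phi(v_{n+1})]$. Integrate over this interval.
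\end{proof}

For example, let $\phi(v)=v/(\log v)^p$ for large $v$, with $p>0$. Then
$\log\phi\circ H_\phi^{-1}(s)\sim((1+p)s)^{1/(1+p)}$, so the factor
$\epsilon_b$ in \cite{afv} loses a fixed proportion of the logarithm of the
rate. Moreover, $H_\phi(v_n)$ is of order $n$ by Lemma \ref{lem:rate}(iii), so
$\phi'(v_n)$ is of order $n^{-p/(1+p)}$. For $p<1$, the rate $\rho$ therefore
exceeds even that of \cite{dfms} by a factor at least
$\exp(c'n^{(1-p)/(1+p)})$, for some $c'>0$.

When $\phi$ is unbounded, case (L) also covers strongly aperiodic inhomogeneous
chains with an arbitrary small set.

\begin{proposition}
\label{prop:inhomogeneous}
Assume Condition \ref{cond:drift} with $\phi$ unbounded. Suppose that there are
$\epsilon_0,\eta\in(0,1]$ and probability measures $\nu_k$ with
$P_k(x,\cdot)\ge\epsilon_0\nu_k$ on $C$ and $\nu_k(C)\ge\eta$ for all $k$.
Choose $v_*\ge c_V$ with $\phi(v_*)\ge2b$, and $m$ with $v_m\ge2v_*$. Then
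Condition \ref{cond:drift} and {\rm(L)} hold for the set $\{V\le v_*\}$, with
$\theta\le1/2$, this $m$, and $\epsilon=(\epsilon_0\eta)^m/2$.
\end{proposition}

\begin{proof}
The new set contains $C$ and has $\lambda\ge2b$. A chain which is in this set
at time $k$ visits $C$ before time $k+m$ with probability at least
$1-v_*/v_m\ge1/2$, by Lemma \ref{lem:hitting}(i). For $y\in C$ and
$k\le j<k+m$, iterating the minorisation gives
$P_{j,k+m}(y,\cdot)\ge(\epsilon_0\eta)^m\nu_{k+m}$. Hence
$P_{k,k+m}(x,\cdot)\ge\epsilon\nu_{k+m}$ whenever $V(x)\le v_*$.
\end{proof}

\section{Sharp constants for polynomially ergodic chains}
\label{sec:poly}

Throughout this section $\phi(v)=\beta v^\alpha$ with $\beta>0$ and
$\alpha\in(0,1)$, and
\[
  \gamma\defeq\frac{\alpha}{1-\alpha},\qquad
  \kappa\defeq1+\gamma=\frac1{1-\alpha}.
\]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive factors which
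depend on $\alpha$ and $\beta$ only. We have
$H_\phi(v)=\kappa(v^{1/\kappa}-1)/\beta$, so $v_n\asymp(n+1)^\kappa$ by Lemma
\ref{lem:rate}(iii). Define
\[
  \Gamma\defeq\sup_{x,x'\in\X}\frac1{V(x)+V(x')}\sum_{n\ge0}
  \big|(\delta_x-\delta_{x'})P^{(n)}\big|\big((n+1)^\gamma+V^\alpha\big).
\]
Since $y^\xi z^{1-\xi}\le y+z$, we have for every $\xi\in[0,1]$
\begin{equation}
  \sum_{n\ge0}(n+1)^{\xi\gamma}|P^{(n)}f(x)-P^{(n)}f(x')|
  \le\Gamma\,\big(V(x)+V(x')\big)\|f\|_{V^{\alpha(1-\xi)}}.
  \label{eq:poly-young}
\end{equation}

\begin{corollary}
\label{cor:poly}
Under Conditions \ref{cond:drift} and \ref{cond:local}, whatever the value of
$c_V$,
\[
  \Gamma\lesssim\frac1{(1-\theta)^\kappa}
  \Big[\frac{bm}\epsilon+\Big(\frac m\epsilon\Big)^\kappa\Big]
  \quad\text{in case {\rm(L)}},\qquad
  \Gamma\lesssim\frac{b^3}{(\epsilon^2\eta)^\kappa}
  \quad\text{in case {\rm(S)}}.
\]
\end{corollary}

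\begin{proof}
Let $\Delta\in\M$, $\Delta_n\defeq\Delta P^{(n)}$ and
$G\defeq A(H_\phi\circ V+t)$. Our conditions are invariant under time shifts,
so \eqref{eq:main-1} gives
\begin{equation}
  \sum_{n\ge k}\|\Delta'P_{k,n}\|\le|\Delta'|(G)
  \qquad\text{for all }k\ge0,\ \Delta'\in\M.
  \label{eq:shifted}
\end{equation}
We claim that
\begin{equation}
  \sum_{n\ge0}(n+1)^\gamma\|\Delta_n\|
  \le(2\vee\gamma^\gamma)\sum_{k\ge0}|\Delta_k|(G^\gamma).
  \label{eq:interpolation}
\end{equation}

Suppose that $\gamma>1$, and let
$R_M\defeq\sum_{n\le M}(n+1)^\gamma\|\Delta_n\|$. The bound
$(n+1)^\gamma\le\gamma\sum_{k=0}^n(k+1)^{\gamma-1}$, followed by
\eqref{eq:shifted} and H\"older's inequality, gives
\[
  R_M\le\gamma\sum_{k\le M}(k+1)^{\gamma-1}|\Delta_k|(G)
  \le\gamma R_M^{1-1/\gamma}\Big(\sum_{k\ge0}|\Delta_k|(G^\gamma)\Big)^{1/\gamma}.
\]
This proves \eqref{eq:interpolation} on letting $M\to\infty$.

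Suppose that $\gamma\le1$, and fix $k$, $x$ and $x'$. The numbers
$d_j\defeq\frac12\|(\delta_x-\delta_{x'})P_{k,k+j}\|$ lie in $[0,1]$ and
decrease to zero, so $d_j=\P(Z>j)$ for an integer random variable $Z\ge0$. By
Jensen's inequality and \eqref{eq:shifted},
\[
  \sum_{j\ge0}\big((j+1)^\gamma-j^\gamma\big)d_j=\E Z^\gamma\le(\E Z)^\gamma
  \le G(x)^\gamma+G(x')^\gamma.
\]
Choose measurable $|f_j|\le1$ with $\Delta_{k+j}(f_j)=\|\Delta_{k+j}\|$, and
note that $P_{k,k+j}f_j(x)-P_{k,k+j}f_j(x')\le2d_j$. If $\Delta_k\ne0$,
integration against $\Delta_k^+\otimes\Delta_k^-/\Delta_k^+(\X)$ yields
\[
  \sum_{j\ge0}\big((j+1)^\gamma-j^\gamma\big)\|\Delta_{k+j}\|
  \le2|\Delta_k|(G^\gamma),
\]
which is trivial if $\Delta_k=0$. Summing over $k$ proves
\eqref{eq:interpolation}.

Now $G^\gamma\lesssim A^\gamma(V^\alpha+t^\gamma)$ and $F\circ V+t\lesssim tV$.
Since $a,t\ge1$ and $b\ge\beta$, the bounds \eqref{eq:main-1},
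\eqref{eq:main-2} and \eqref{eq:interpolation} give
\[
  \Gamma\lesssim A^\gamma abt+(At)^\kappa.
\]
In case (L) we have $A=2a$, and the claim follows. In case (S) we have
$1+\theta\le1+H_\phi(1+b)\lesssim b^{1/\kappa}$. Hence
$a\lesssim b^{1/\kappa}/(\epsilon\eta)$, $A\lesssim b^{2/\kappa}/(\epsilon\eta)$
and $t\lesssim b^{1/\kappa}/\epsilon$. Up to constant factors, the two terms
are then at most $b^3(\epsilon\eta)^{-\kappa}\epsilon^{-1}$ and
$b^3(\epsilon^2\eta)^{-\kappa}$.
\end{proof}

For comparison, the constant of \cite{afv} contains the series
$\sum_{j\ge0}\prod_{k=1}^j(1-\epsilon)\big(1+\gamma M_1/(k+k_0)\big)$, where
$M_1\ge2b/(\epsilon_b\beta)$ and $k_0=\kappa/(\epsilon_b\beta)$. If
$\epsilon\le1/2$, every factor with $k+k_0\le\gamma M_1/3$ is at least $2$, so
the series grows exponentially in $b$.

The next result shows that both bounds of Corollary \ref{cor:poly} are attained
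(the first for $m=1$ and $\theta$ bounded away from one), and that homogeneity
is needed in the second. We do not claim that the dependence on $1-\theta$ is
sharp, nor that the constant $c$ is sharp for general $\phi$. The example for
(ii) elaborates the nearly periodic chain of Baxendale
\cite[Section 3.1]{baxendale}; see also \cite{jerison}.

\begin{proposition}
\label{prop:lower}
There is $b_0=b_0(\alpha,\beta)$ such that, for all $b\ge b_0$,
$\epsilon\in(0,1/2]$, $\eta\in(0,1]$ and $\epsilon_b\in(0,1)$, each of the
following exists on a finite state space and satisfies Condition
\ref{cond:drift} with $c_V=1$.
\begin{enumerate}[(i)]
\item A homogeneous chain with \eqref{eq:size} and
$P(x,\cdot)\ge\epsilon\nu$ on $C$, for which
$\Gamma\gtrsim b/\epsilon+\epsilon^{-\kappa}$.
\item A chain satisfying {\rm(S)}, for which
$\Gamma\gtrsim b^3(\epsilon^2\eta)^{-\kappa}$.
\item An inhomogeneous chain with $C=\{0\}$ and $P_k(0,\{0\})=1/2$ for all $k$,
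for which $\log\Gamma\gtrsim b^{1-\alpha}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each example $V=1$ on $C$, and the chain moves from an integer state $j\ge1$
to $j-1$. The drift inequality outside $C$ then follows from Definition
\ref{def:rate}.

(i) Take the states $o,0,1,\dots,N$, with $C=\{o,0\}$ and $V(j)=v_{N+j}$ for
$j\ge1$. Let $o$ be absorbing, $\nu=\delta_o$, and
\[
  P(0,\cdot)=\epsilon\delta_o+q\delta_N+(1-\epsilon-q)\delta_0,
  \qquad q\defeq(b-\beta)/v_{2N}.
\]
For $N$ large, $q\le\epsilon$ and both \eqref{eq:drift} and \eqref{eq:size}
hold. Let $T$ be the absorption time from $0$. The pair $(0,o)$ shows that
$\Gamma\ge\sum_n(n+1)^\gamma\P(T>n)\gtrsim\E T^\kappa$. As $\E T\ge1/\epsilon$,
we have $\E T^\kappa\ge\epsilon^{-\kappa}$. As $\P(T>N)\ge q/(q+\epsilon)$, we
also have $\E T^\kappa\ge qN^\kappa/(2\epsilon)\gtrsim b/\epsilon$.

(ii) Let $N$ be the largest multiple of $16$ with $v_N+\beta\le b$, so that
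$N^\kappa\asymp b$. Take the states $o,*,0,1,\dots,N-1$, with $C=\{o,*,0\}$ and
$V(j)=v_j$. Let $\nu=\eta\delta_*+(1-\eta)\delta_{N-1}$, and for $x\in C$ let
\[
  P(x,\cdot)=\epsilon\nu+(1-\epsilon)\delta_{y(x)},\qquad
  y(0)=N-1,\quad y(*)=N-2,\quad y(o)=\tfrac N2-1.
\]
The return time to $0$ is $N+Y$, where $Y$ counts the moves from $*$ which use
$\nu$. Thus $\P(Y\ge j)=\epsilon(\epsilon\eta)^j$ for $j\ge1$, and
$\E Y^2\le6\epsilon^2\eta$.

Start the chain $(X_n)$ at $0$, and let $T$ be the time of its $M$th return,
where $M\defeq\lfloor N^2/(1536\,\epsilon^2\eta)\rfloor$. For $b_0$ large,
$M\ge1$. The variance of $T$ is at most $N^2/256$, so $|T-\E T|<N/8$ with
probability at least $3/4$. Put $n\defeq\lfloor\E T\rfloor-N/4$. On this event
$N/8<T-n\le3N/8$. Since $X_{T-i}=i$ for $0\le i\le N-2$, the set
$\{1,\dots,N/2\}$ then contains $X_n$ but not $X_{n-N/2}$. Consequently
\[
  \|(\delta_0-\delta_o)P^{n+N/2}\|
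  =(1-\epsilon)\|\delta_0P^{n-N/2}-\delta_0P^n\|\ge\tfrac12.
\]
The same bound holds at all earlier times, so
$\Gamma\gtrsim n^\kappa\gtrsim(MN)^\kappa\gtrsim b^3(\epsilon^2\eta)^{-\kappa}$.

(iii) Let $N$ be the largest integer with $v_{2N}+\beta\le b$. Take the states
$0,\dots,2N-1$, with $V(j)=v_j$ and
\[
  P_{k+1}(0,\cdot)=\tfrac12\delta_0+\tfrac12\delta_{2N-1-(k\bmod N)}.
\]
The quantity $n+X_n$ is constant during a descent, and a jump from $0$ at time
$n$ takes it to $N\lfloor n/N\rfloor+2N$. Hence, if $X_0\in\{0,N\}$, the parity
of $\lfloor(n+X_n)/N\rfloor$ can change only after $N$ consecutive steps from
$0$ to $0$. This happens by time $2^{N-2}$ with probability at most $1/4$. The
two starting points have opposite parities, so
$\|(\delta_0-\delta_N)P^{(n)}\|\ge1$ for $n\le2^{N-2}$. Therefore
$\Gamma\ge2^{N-2}/(1+v_N)$, and $N\asymp b^{1-\alpha}$.
\end{proof}

\section{Applications}
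\label{sec:applications}

Assume Conditions \ref{cond:drift} and \ref{cond:local}, and let $\pi$ be a
probability measure which is invariant for every $P_k$. In the homogeneous case
$\pi$ always exists, because \eqref{eq:main-1} with
$\Delta=\delta_x-\delta_xP$ shows that $(\delta_xP^n)$ is a Cauchy sequence.

\subsection{Distance to equilibrium}

The rate $\rho$ governs convergence to $\pi$ even if $\pi(V)=\infty$.

\begin{corollary}
For all $x\in\X$ and $n\ge0$,
\[
  \|P^{(n)}(x,\cdot)-\pi\|
  \le c\Big(\frac{V(x)+1}{v_{n+1}-1}+\frac b{\rho(n)}\Big).
\]
\end{corollary}

\begin{proof}
Use \eqref{eq:goal}, the monotonicity of the distances,
$\sum_{j\le n}\rho(j)=v_{n+1}-1$ and $c\ge2$ to get
\[
  \|(\delta_x-\delta_y)P^{(n)}\|
  \le c\,\frac{V(x)+1}{v_{n+1}-1}
  +c\,\Big(1\wedge\frac{V(y)-1}{v_{n+1}-1}\Big).
\]
Since $\phi$ is positive, concave and non-decreasing, the last bracket is at
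most $\phi\circ V(y)/\rho(n)$. Integrate with respect to $\pi(\ud y)$, noting
that $\pi(\phi\circ V)\le b$ by Proposition \ref{prop:invariant}.
\end{proof}

\subsection{Autocovariances of Monte Carlo algorithms}

The applications in \cite[Section 4]{afv}, to pseudo-marginal algorithms and to
the ordering of inhomogeneous chains, rest on bounds for the tails of
autocovariance series. Let $\phi(v)=\beta v^\alpha$, $\pi(V)<\infty$,
$X_0\sim\pi$ and $\bar f\defeq f-\pi(f)$. Integrating \eqref{eq:poly-young}
against $|\bar f(x)|\pi(\ud x)\pi(\ud x')$ gives
\[
  \sum_{k\ge n}\big|\E[\bar f(X_0)\bar f(X_k)]\big|
  \le\frac{\Gamma\,\|f\|_{V^{\alpha(1-\xi)}}}{(n+1)^{\xi\gamma}}\,
  \pi\big(|\bar f|\,(V+\pi(V))\big).
\]
By Corollary \ref{cor:poly} and Proposition \ref{prop:inhomogeneous}, $\Gamma$
is bounded uniformly over any family of strongly aperiodic chains with common
constants. This matters for samplers with local moves. For a nearest-neighbour
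chain on $\Z$, a one-step small set has at most three points. By Remark
\ref{rem:main}\eqref{item:half}, its kernel cannot satisfy the hypotheses of
\cite{afv} once $\max_x\pi(\{x\})\le1/6$. For (S) it suffices to have a drift
towards a single state with positive holding probability.

\section{Definitions: Hitting times and signed measures}
\label{sec:definitions}

Only Condition \ref{cond:drift} is assumed in this section.

\begin{lemma}
\label{lem:rate}
The following statements hold.
\begin{enumerate}[(i)]
\item For $u\ge1$ the equation $v-\phi(v)=u$ has a unique solution $v=g(u)$.
The function $g$ is increasing and concave, and $v_n\to\infty$.
\item With $\rho(-1)\defeq\phi(1)$, the ratio $\rho(n)/\rho(n-1)$ is
non-increasing in $n\ge0$ and tends to $1$.
\item For $n\ge0$,
$1+\frac12\phi'(v_{n+1})\le H_\phi(v_{n+1})-H_\phi(v_n)\le\rho(0)/\phi(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
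The function $v-\phi(v)$ is continuous and convex, is less than $1$ at $v=1$,
and tends to infinity. It therefore maps the half-line on which it is at least
$1$ bijectively and increasingly onto $[1,\infty)$, with a concave inverse.
Together with $v_{n+1}-v_n\ge\phi(1)$ this gives (i). For (ii), observe that
\[
  \frac{\rho(n-1)}{\rho(n)}=1-\frac{\phi(v_{n+1})-\phi(v_n)}{v_{n+1}-v_n},
\]
and that the slopes on the right decrease to zero. For (iii), write
\[
  H_\phi(v_{n+1})-H_\phi(v_n)
  =\int_0^1\frac{\rho(n)\,\ud u}{\phi(v_{n+1}-u\rho(n))}.
\]
The denominator lies between $\rho(n-1)$ and $\rho(n)(1-u\phi'(v_{n+1}))$. Now
use (ii) and $(1-z)^{-1}\ge1+z$ for $0\le z<1$.
\end{proof}

\begin{definition}
Let $\E_{k,x}$ refer to the chain $(X_n)_{n\ge k}$ with $X_k=x$ and kernels
$P_{k+1},P_{k+2},\dots$. Set
\[
  \sigma_k\defeq\inf\{j\ge0:X_{k+j}\in C\},\qquad
  h_k(x)\defeq\E_{k,x}[\sigma_k],
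\]
and $U_k\defeq\min\{F\circ V,\ h_k+F(c_V)\}$.
\end{definition}

Part (i) of the next lemma follows the supermartingale argument of \cite{dfms},
with the iterates of $g$ in place of the flow of $\dot v=\phi(v)$. Part (ii) is
a concave change of the drift function, as in \cite{jarner-roberts}.

\begin{lemma}
\label{lem:hitting}
For all $k\ge0$ and $x\in\X$,
\begin{enumerate}[(i)]
\item $\E_{k,x}[v_{\sigma_k}]
  =1+\E_{k,x}\big[\sum_{j<\sigma_k}\rho(j)\big]\le V(x)$;
\item $P_{k+1}(F\circ V)\le F\circ V-1+(1+\theta)\ind_C$, and
  $h_k\le F\circ V$;
\item $P_{k+1}U_{k+1}\le U_k-1+(1+\theta)\ind_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $C$ we have $1\le P_nV\le V-\phi\circ V$ for every $n$, and so
$g(P_nV)\le V$. The iterates $g^j$ are increasing and concave, so Jensen's
inequality gives $P_n(g^{j+1}\circ V)\le g^j\circ V$ there. Hence
$g^j(V(X_{k+j}))$, stopped at $j=\sigma_k$, is a supermartingale. It dominates
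$v_{j\wedge\sigma_k}$, and (i) follows by monotone convergence.

The function $F$ is concave and non-decreasing, and $F'(V)=1/\phi(V)$ outside
$C$. Therefore
\begin{align*}
  P_{k+1}(F\circ V)&\le F(V-\phi\circ V)\le F\circ V-1&&\text{outside }C,\\
  P_{k+1}(F\circ V)&\le F(V+b-\phi(1))\le F\circ V+\theta&&\text{on }C.
\end{align*}
The first line and optional stopping give $h_k\le F\circ V$, proving (ii).
Outside $C$ we also have $P_{k+1}h_{k+1}=h_k-1$, while $U_k=F\circ V$ on $C$.
Thus (iii) follows from (ii).
\end{proof}

We apply drift inequalities directly to the variation of a signed measure, as in
\cite{canizo-mischler}.

\begin{lemma}
\label{lem:comparison}
Let $\Delta\in\M$ and $\Delta_n\defeq\Delta P_{k,n}$. Suppose that
$P_{n+1}G_{n+1}\le G_n-f_n+s_n$ for $n\ge k$, where all functions are
measurable and non-negative, and each $G_n/V$ and $s_n$ is bounded. Then, for
$k\le M\le\infty$,
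\[
  \sum_{n=k}^M|\Delta_n|(f_n)\le|\Delta|(G_k)+\sum_{n=k}^M|\Delta_n|(s_n).
\]
\end{lemma}

\begin{proof}
We have $|\Delta_{n+1}|\le|\Delta_n|P_{n+1}$. Hence $\Delta_n\in\M$ and
$|\Delta_{n+1}|(G_{n+1})\le|\Delta_n|(G_n-f_n+s_n)$. Sum over $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

The proof has two stages. Condition \ref{cond:local} is used only to bound
unweighted sums in terms of mean hitting times. The rate is then recovered from
the drift of a single chain. No bivariate drift is formed, and so no factor
$\epsilon_b$ is lost. We first assemble the proof and then establish the
lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:large} and \ref{lem:aperiodic} show that, for all $k\ge0$ and
$\Delta\in\M$,
\begin{equation}
  \sum_{n\ge k}|\Delta P_{k,n}|(C)\le a\,|\Delta|(U_k+t).
  \label{eq:on-C}
\end{equation}
By Lemmas \ref{lem:hitting}(iii) and \ref{lem:comparison}, it follows that
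\begin{equation}
  \sum_{n\ge k}\|\Delta P_{k,n}\|\le A\,|\Delta|(U_k+t).
  \label{eq:unweighted}
\end{equation}
Since $U_0\le F\circ V$, this gives \eqref{eq:main-1}. Lemma
\ref{lem:comparison} applied to \eqref{eq:drift}, together with
\eqref{eq:on-C}, gives \eqref{eq:main-2}. Lemma \ref{lem:weights} and
\eqref{eq:main-1} give \eqref{eq:main-3}.

As $F\circ V\le V/\phi(1)$, the right-hand sides of \eqref{eq:main-2} and
\eqref{eq:main-3} add up to at most $c|\Delta|(V)$. Finally,
\[
  \Psi_1\big(\rho(n)/\phi(1)\big)|f|
  \le\|f\|_W\big(\rho(n)+\phi\circ V\big)/\phi(1),
\]
so \eqref{eq:main-young} follows on taking $\Delta=\delta_x-\delta_{x'}$.
\end{proof}

The first lemma is close to the norm inequality of
\cite[Section 4.1]{canizo-mischler}. It is important for us that its right-hand
side involves $U_k$ and not $V$.

\begin{lemma}
\label{lem:large}
In case {\rm(L)}, \eqref{eq:on-C} holds.
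\end{lemma}

\begin{proof}
Put $\Delta_n\defeq\Delta P_{k,n}$ and
$z_n\defeq\Delta_n^+(C)\wedge\Delta_n^-(C)$. We can write
$\Delta_n=z_n(\xi-\xi')+\Delta'$, where $\xi$ and $\xi'$ are probability
measures on $C$ and $\|\Delta'\|=\|\Delta_n\|-2z_n$. Hence
$\|\Delta_{n+m}\|\le\|\Delta_n\|-2\epsilon z_n$. Both $\Delta_n^+(C)$ and
$\Delta_n^-(C)$ are at most $\|\Delta_n\|/2$, so
$2z_n\ge2|\Delta_n|(C)-\|\Delta_n\|$. Summing up to a finite $M$ gives
\[
  2\sum_{n=k}^M|\Delta_n|(C)
  \le\frac m\epsilon\|\Delta\|+\sum_{n=k}^M\|\Delta_n\|
  \le|\Delta|(U_k+t)+(1+\theta)\sum_{n=k}^M|\Delta_n|(C),
\]
where the last step uses Lemmas \ref{lem:hitting}(iii) and
\ref{lem:comparison}. Rearrange and let $M\to\infty$.
\end{proof}

Case (S) rests on a renewal estimate which involves only the first moment.
Coupling two independent renewal processes is classical; see \cite{pitman} and
\cite[Chapter 13]{meyn-tweedie}. We quantify it through the mean recurrence
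time of the pair. A shared source of randomness in (ii) and a packing argument
in (iii) then produce the correct power of $\epsilon$.

\begin{lemma}
\label{lem:renewal}
Let $(p_n)_{n\ge1}$ be a probability distribution with mean $\mu<\infty$ and
tails $q_n\defeq\sum_{j>n}p_j$. Suppose that $p_{n+1}\le\epsilon q_n$ for all
$n\ge0$ and that $p_1\ge\epsilon\eta$, where $\epsilon,\eta\in(0,1]$. Let
$(u_n)$ be the associated renewal sequence, with $u_0=1$ and $u_n=0$ for $n<0$,
and put $\ell(d)\defeq\sum_{n\in\Z}|u_n-u_{n-d}|$. Then
\begin{enumerate}[(i)]
\item $\sum_{d\ge1}p_d\,\ell(d)\le2\mu$;
\item $\ell(1)\le4\mu/\eta$;
\item $\ell(d)\le40\,\epsilon\mu\,(d+4\mu)/\eta$ for all $d\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in[\epsilon,1]$, and let $\omega=(\omega_n)_{n\ge1}$ be independent
Bernoulli variables with mean $s$. Given $\omega$, let $Y$ and $Y'$ be
independent copies of the following process. It starts at $0$, and at step $n$
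it moves from $i$ to $0$ with probability $\omega_np_{i+1}/(sq_i)$, and to
$i+1$ otherwise. Unconditionally, $(Y,Y')$ is a homogeneous Markov chain. From
any of its states, each coordinate evolves as the age process of the renewal
process. In particular $\P(Y_n=0)=u_n$.

Let $\tau$ be the first return time of $(Y,Y')$ to $(0,0)$, and let
\[
  Z\defeq\sum_{0\le n<\tau}\big(\ind\{Y_n=0\}+\ind\{Y'_n=0\}\big)\ge2.
\]
For $n\ge1$ the variable $\P(Y_n=0\mid\omega)$ vanishes unless $\omega_n=1$, so
the Cauchy--Schwarz inequality gives
\[
  \P(Y_n=Y'_n=0)=\E\big[\P(Y_n=0\mid\omega)^2\big]\ge u_n^2/s.
\]
We now use Proposition \ref{prop:ergodic}. The Ces\`aro means of $u_n$ tend to
$1/\mu$, so those of $u_n^2$ have lower limit at least $1/\mu^2$. Hence
$\E\tau\le s\mu^2$. Moreover $\E Z/\E\tau=2/\mu$, and therefore
\begin{equation}
  \E Z\le2s\mu.
  \label{eq:Z}
\end{equation}
Let $B$ be an event of positive probability which is determined by the path up
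to time $\tau$. By the strong Markov property and symmetry, the events
$\{Y_n=0,\tau\le n\}$ and $\{Y'_n=0,\tau\le n\}$ have the same probability
given $B$. Thus
\begin{equation}
  \sum_{n\ge1}\big|\P(Y_n=0\mid B)-\P(Y'_n=0\mid B)\big|\le\E[Z-2\mid B].
  \label{eq:coupling}
\end{equation}

For (i), take $s=1$, so that $Y$ and $Y'$ are independent. Let $B$ be the event
that $Y$ first returns to $0$ at time $d$, where $p_d>0$. The conditional
probabilities in \eqref{eq:coupling} are $u_{n-d}$ and $u_n$. The term $n=0$ of
$\ell(d)$ equals $1$, so $\ell(d)\le\E[Z\mid B]$. Average over $d$ and use
\eqref{eq:Z}.

For (ii), we may assume $p_1<1$, since otherwise $\ell(1)=1$. Take
$s=1\wedge2\epsilon$ and $B=\{Y_1=0,Y'_1=1\}$. Since $p_1\le\epsilon$, we have
$2\P(B)=2p_1(1-p_1/s)\ge p_1(1-p_1)$. For $n\ge1$,
\[
  \P(Y_n=0\mid B)=u_{n-1},\qquad
  u_n=p_1u_{n-1}+(1-p_1)\P(Y'_n=0\mid B).
\]
Hence \eqref{eq:coupling} gives $\ell(1)\le1+(1-p_1)\E[Z-2\mid B]$. By symmetry
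between $Y$ and $Y'$, we have $2\P(B)\E[Z-2\mid B]\le\E Z-2$. It follows that
\[
  \ell(1)\le1+\frac{\E Z-2}{p_1}\le\frac{2s\mu}{p_1}\le\frac{4\mu}\eta.
\]

For (iii), note that $\ell$ is even and subadditive on $\Z$. Let $D$ be the set
of integers $j\in[1,4\mu]$ with $\ell(j)\le8\mu$. By (i) and Markov's
inequality, $\sum_{j\in D}p_j\ge1/2$. Since $p_j\le\epsilon$, the set $D$ has
at least $1/(2\epsilon)$ elements.

Fix $d$ and put $d_1\defeq0$. Given $d_i$, let $e_i$ be the largest integer in
$[d_i,d]$ with $\ell(e_i-d_i)\le16\mu$. If $e_i<d$, continue with
$d_{i+1}\defeq e_i+1$. If $e_i=d$, stop and put $k\defeq i$. For $i<j\le k$ we
have $\ell(d_j-d_i)>16\mu$, so the translates $d_i+D$ are pairwise disjoint.
They lie in $[1,d+4\mu]$, whence $k\le2\epsilon(d+4\mu)$. By subadditivity and
(ii), $\ell(d)\le k(16\mu+\ell(1))\le20k\mu/\eta$.
\end{proof}

\begin{lemma}
\label{lem:aperiodic}
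In case {\rm(S)}, \eqref{eq:on-C} holds.
\end{lemma}

\begin{proof}
By homogeneity we may take $k=0$, and $U\defeq U_k$ does not depend on $k$. We
use the splitting of Nummelin \cite{nummelin}, in the form of the sub-Markov
kernel $Q(x,\cdot)\defeq P(x,\cdot)-\epsilon\ind_C(x)\nu$. For a probability
measure $\xi$ with $\xi(U)<\infty$, put
\[
  q^\xi_n\defeq\xi Q^n(\X),\qquad
  p^\xi_n\defeq q^\xi_{n-1}-q^\xi_n=\epsilon\,\xi Q^{n-1}(C).
\]
Write $N\defeq1+\theta$. Since $C$ is non-empty, Lemma \ref{lem:hitting}(iii)
gives $\nu(U)<\infty$ and $QU\le U-1+(N-\epsilon\nu(U))\ind_C$. Integrating
against $\xi Q^n$ and summing, we get
\[
  \sum_{n<M}q_n^\xi\le\xi(U)+\big(N/\epsilon-\nu(U)\big)(1-q^\xi_M).
\]
Hence $q^\xi_M\to0$, and $p^\xi$ is a probability distribution with mean at
most $\xi(U)-\nu(U)+N/\epsilon$. In particular, $p\defeq p^\nu$ satisfies the
hypotheses of Lemma \ref{lem:renewal} with $\mu\le N/\epsilon$, and
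$p^x\defeq p^{\delta_x}$ has mean at most $U(x)+N/\epsilon$.

Expand the powers of $P=Q+\epsilon\ind_C\otimes\nu$ according to the first
occurrence of the second summand. This shows that
$u_n=\epsilon\,\nu P^{n-1}(C)$, $n\ge1$, is the renewal sequence of $p$, and
that $\epsilon P^{n-1}(x,C)=\sum_dp^x_du_{n-d}$. Since $\Delta(\X)=0$,
\[
  y_n\defeq\epsilon\,\Delta P^{n-1}(C)
  =\int\Delta(\ud x)\sum_{d\ge1}p^x_d\,(u_{n-d}-u_n).
\]
Expanding according to the last occurrence gives
$\Delta P^n=\Delta Q^n+\sum_{j=1}^ny_j\,\nu Q^{n-j}$. As $p^x$ and $p$ have
total mass one, Lemma \ref{lem:renewal}(iii) now yields
\begin{align*}
  \epsilon\sum_{n\ge0}|\Delta P^n|(C)
  &\le\|\Delta\|+\sum_{j\ge1}|y_j|
  \le\|\Delta\|+\int|\Delta|(\ud x)\sum_{d\ge1}p^x_d\,\ell(d)\\
  &\le\|\Delta\|+\frac{40N}\eta|\Delta|\Big(U+\frac{5N}\epsilon\Big)
  \le\frac{40N}\eta|\Delta|\Big(U+\frac{6N}\epsilon\Big).
  \qedhere
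\end{align*}
\end{proof}

It remains to pass from unweighted to weighted sums.

\begin{lemma}
\label{lem:weights}
Suppose that \eqref{eq:unweighted} holds for all $k\ge0$ and all measures in
$\M$. Then every $\Delta\in\M$ satisfies
\[
  \sum_{n\ge0}\rho(n)\|\Delta P^{(n)}\|
  \le2A|\Delta|(V)+2\rho(n_0)\sum_{n\ge0}\|\Delta P^{(n)}\|.
\]
\end{lemma}

\begin{proof}
Write $\Delta_n\defeq\Delta P^{(n)}$ and $\bar b\defeq b+c_V$. Fix $M\ge n_0$
and define
\[
  w(n)\defeq\rho\big((n\vee n_0)\wedge M\big)\quad(n\ge-1),\qquad
  w'(n)\defeq w(n)-w(n-1)\quad(n\ge0).
\]
The sum $R\defeq\sum_{n\ge0}w(n)\|\Delta_n\|$ is finite because $w$ is bounded.
By Lemma \ref{lem:rate}(ii) and the choice of $n_0$,
\begin{equation}
  1\le\frac{w(n+1)}{w(n)}\le
  \Big(1+\frac1K\Big)\wedge\frac{\rho(n+1)}{\rho(n)}.
  \label{eq:ratios}
\end{equation}
In particular $w'(k)\le w(k)/K$. Exchanging the order of summation and applying
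\eqref{eq:unweighted} to $\Delta_k$, with $U_k\le h_k+F(c_V)$, we obtain
\begin{equation}
\begin{split}
  R&=\rho(n_0)\sum_{n\ge0}\|\Delta_n\|
     +\sum_{k\ge0}w'(k)\sum_{n\ge k}\|\Delta_n\|\\
   &\le\rho(n_0)\sum_{n\ge0}\|\Delta_n\|
     +A\sum_{k\ge0}w'(k)|\Delta_k|(h_k)+\frac{A(t+F(c_V))}K\,R.
\end{split}
  \label{eq:R}
\end{equation}

To bound the middle term we need an estimate on the increments of $w$. Put
$\zeta\defeq2(J+1)/K$. Then $\zeta\le1$ and $(1+1/K)^{J+1}\le1+\zeta$. Apply
the first bound of \eqref{eq:ratios} to the first $J+1$ steps after $k$, and
the second bound, with Lemma \ref{lem:rate}(ii), to any later steps. For all
$k,j\ge0$ this gives
\[
  \frac{w(k+1+j)}{w(k)}\le(1+\zeta)\Big(1\vee\frac{\rho(j)}{\rho(J)}\Big).
\]
By the choice of $J$, we have $\rho(j)/\rho(J)-1\le\rho(j)/(8A\bar b)$. Hence
\begin{equation}
  w(k+1+j)-w(k)\le w(k)\Big(\zeta+\frac{\rho(j)}{4A\bar b}\Big).
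  \label{eq:increments}
\end{equation}

Now define
\[
  G_k(x)\defeq\E_{k,x}\Big[\sum_{j<\sigma_k}\big(w(k+j)-w(k-1)\big)\Big].
\]
Then $0\le G_k\le\rho(M)h_k$, so $G_k/V$ is bounded. Since
$w(j)-w(-1)\le\rho(j)$, Lemma \ref{lem:hitting}(i) gives $G_0\le V$. Outside
$C$, the Markov property gives $P_{k+1}G_{k+1}=G_k-w'(k)h_k$. On $C$ we have
$G_k=h_k=0$, while \eqref{eq:increments} and Lemma \ref{lem:hitting}(i), (ii)
give
\[
  P_{k+1}G_{k+1}
  \le w(k)\Big(\zeta P_{k+1}h_{k+1}+\frac{P_{k+1}V}{4A\bar b}\Big)
  \le w(k)\Big(\zeta\big(F(c_V)+\theta\big)+\frac1{4A}\Big).
\]
By Lemma \ref{lem:comparison},
\[
  \sum_{k\ge0}w'(k)|\Delta_k|(h_k)
  \le|\Delta|(V)+\Big(\zeta\big(F(c_V)+\theta\big)+\frac1{4A}\Big)R.
\]
After substitution in \eqref{eq:R}, the coefficient of $R$ on the right is
\[
  \frac14+\frac AK\Big[t+F(c_V)+2(J+1)\big(F(c_V)+\theta\big)\Big]\le\frac12.
\]
Thus $R\le2A|\Delta|(V)+2\rho(n_0)\sum_n\|\Delta_n\|$. As $w(n)\ge\rho(n)$ for
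$n\le M$, the claim follows on letting $M\to\infty$.
\end{proof}

\appendix

\section{Two standard results}
\label{sec:standard}

The first is the ergodic theorem for countable chains, in expectation; see
\cite[Sections 1.7 and 1.10]{norris}.

\begin{proposition}
\label{prop:ergodic}
Let $(Y_n)$ be a homogeneous Markov chain on a countable set, started at $z$,
and let $\tau$ be its first return time to $z$. Then
$n^{-1}\sum_{j<n}\P(Y_j=z)\to1/\E\tau$, with $1/\infty=0$. If $\E\tau<\infty$
and $f$ is bounded, then
\[
  \frac1n\sum_{j<n}\E f(Y_j)\to\frac1{\E\tau}\,\E\Big[\sum_{j<\tau}f(Y_j)\Big].
\]
\end{proposition}

The second is a form of \cite[Theorem 14.3.7]{meyn-tweedie}. We include the
short proof because irreducibility is not assumed here.

\begin{proposition}
\label{prop:invariant}
Let $\pi$ be an invariant probability measure of $P$. If $PG+f\le G+s$ for
finite, non-negative, measurable functions $G$, $f$ and $s$, then
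$\pi(f)\le\pi(s)$.
\end{proposition}

\begin{proof}
The function $G\wedge M-P(G\wedge M)+s$ is non-negative and has integral
$\pi(s)$. Its limit as $M\to\infty$ is at least $f$. Apply Fatou's lemma.
\end{proof}

\end{document}
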